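\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=1.2in,bottom=1.2in,right=1in,left=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\bar{\mathcal S}_p^+}

\title{An Elementary Proof of the Characterization of\\ Wishart Processes and Wishart Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameter domains of non-central Wishart distributions and of Wishart stochastic differential equations, determined by Graczyk, Ma\l ecki and Mayerhofer, are obtained by a short, self-contained argument. Existence follows from It\^o's formula, applied to the square of a Brownian matrix and to a shifted log-determinant. Non-existence is read off from a single moment, the expected determinant, which is identified by counting its zeros.
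\end{abstract}

\section{Introduction and Preliminaries}

This paper gives a simple proof of the theorem of Graczyk, Ma\l ecki and Mayerhofer \cite{GMM}, which specifies the parameters for which non-central Wishart distributions and Wishart processes exist.

Throughout, $\mathcal S_p$ stands for the real symmetric $p\times p$ matrices, $\mathcal S_p^+$ for the positive definite ones and $\cone$ for the positive semi-definite ones. Functions of a symmetric matrix, such as $\sqrt x$ or the positive part $x^+$, act on its eigenvalues.

\begin{definition}
Let $\beta\ge0$, $\omega\in\cone$ and $\Sigma\in\mathcal S_p^+$. A random matrix $X$ with values in $\cone$ has the non-central Wishart distribution $\Gamma_p(\beta,\omega;\Sigma)$ if
\begin{equation}\label{LT}
\ex\, e^{-\tr(uX)}=\det(I+\Sigma u)^{-\beta}\,e^{-\tr(u(I+\Sigma u)^{-1}\omega)},\qquad u\in\cone .
\end{equation}
The non-central Gindikin set $\mathcal W$ consists of the pairs $(\omega,\beta)$ for which such an $X$ exists for some $\Sigma\in\mathcal S_p^+$.
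\end{definition}

In the central case $\omega=0$, the admissible values of $2\beta$ form the set $\{0,1,\dots,p-2\}\cup[p-1,\infty)$. This is due to Gindikin \cite{Gin}; see Shanbhag \cite{Sh} for an elementary proof, and Le Jan \cite{LJ} for a recent treatment. Peddada and Richards \cite{PR} studied $\omega$ of rank one. Mayerhofer \cite{M13} discovered that the rank of $\omega$ is restricted when $2\beta<p-1$, and conjectured that the sharp bound is $\rank(\omega)\le2\beta$. The resulting description of $\mathcal W$ is called the NCGS Conjecture in \cite{GMM}.

Wishart processes, introduced by Bru \cite{Bru}, are the solutions of
\begin{equation}\label{SDE}
dX_t=\sqrt{X_t}\,dW_t+dW_t^\top\sqrt{X_t}+\alpha I\,dt,\qquad X_t\in\cone,\qquad X_0=x_0,
\end{equation}
where $W$ is a $p\times p$ Brownian matrix, that is, its entries are independent standard Brownian motions. The two existence problems have the same answer:

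\begin{theorem}[{\cite[Theorem 1.3]{GMM}}]\label{main}
For $x_0\in\cone$ and $\alpha\ge0$, the following are equivalent:
\begin{enumerate}
\item\label{a} Equation \eqref{SDE} has a global weak solution.
\item\label{b} Either $\alpha\ge p-1$, or $\alpha\in\{0,1,\dots,p-2\}$ and $\rank(x_0)\le\alpha$.
\item\label{c} $(x_0,\alpha/2)\in\mathcal W$.
\end{enumerate}
In this case $\Gamma_p(\alpha/2,x_0;\Sigma)$ exists for every $\Sigma\in\mathcal S_p^+$.
\end{theorem}

The proof in \cite{GMM} uses Gindikin's theorem, an analysis of supports, and the theory of affine Feller semigroups. It takes the existence of solutions for $\alpha\ge p-1$ from \cite{Bru,CFMT}. Letac and Massam \cite{LM} prove \ref{b}$\Leftrightarrow$\ref{c} by means of zonal polynomials and an explicit decomposition of the law with $2\beta=p-1$. The shortest earlier proof of \ref{c}$\Rightarrow$\ref{b}, and the closest to the present one, is that of Mayerhofer \cite{M19}, which extends to all symmetric cones. Following \cite{PR}, it expands the moments of zonal polynomials in terms of generalized binomial coefficients, shows that the relevant coefficients are strictly positive, and obtains a negative moment by rescaling $\omega$.

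The plan of rescaling $\omega$ until a moment becomes negative is borrowed from these works. None of the theories just mentioned is needed here, owing to two observations.
\begin{itemize}
\item The expected determinant of an $n\times n$ Wishart matrix is a polynomial of degree $n$ in the parameters. It vanishes whenever the matrix is a sum of fewer than $n$ Gaussian squares. These zeros and the obvious leading term determine it, and one value of $n$ then yields both Gindikin's condition and the rank condition.
\item If $X$ is replaced by $X^+$ in the coefficients of \eqref{SDE}, then for $\alpha\ge p-1$ the process $\log\det(X_t+\eps I)$ has bounded volatility and a drift that is bounded below. Hence $X$ cannot leave the cone. Singular initial values and the critical drift $\alpha=p-1$ need no separate treatment.
\end{itemize}
Besides It\^o's formula and L\'evy's characterization of Brownian motion, the only result quoted is Skorokhod's existence theorem for equations with continuous coefficients.

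Section \ref{sec2} proves \ref{b}$\Rightarrow$\ref{a}$\Rightarrow$\ref{c}. Section \ref{sec3} computes the expected determinant and deduces \ref{c}$\Rightarrow$\ref{b}.

\section{Existence of Wishart Processes}\label{sec2}

This section relies on two rules of calculation. Suppose that
\[
dX=\sqrt a\,dW+dW^\top\sqrt a+\alpha I\,dt,
\]
where $a$ is a continuous adapted process in $\cone$. Multiplying out the differentials gives
\begin{equation}\label{cov}
d\langle X_{ij},X_{kl}\rangle=(a_{ik}\delta_{jl}+a_{il}\delta_{jk}+a_{jk}\delta_{il}+a_{jl}\delta_{ik})\,dt .
\end{equation}
Consequently, for a continuous adapted process $v$ in $\mathcal S_p$,
\begin{equation}\label{lin}
\tr(v\,dX)=dN+\alpha\tr(v)\,dt,\qquad d\langle N\rangle=4\tr(av^2)\,dt,
\end{equation}
where $N=2\int\tr(v\sqrt a\,dW)$ is a local martingale.

\subsection{The law of a solution}

The implication \ref{a}$\Rightarrow$\ref{c} is Bru's formula \cite[Theorem 3]{Bru}. Its standard proof is included for completeness.

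\begin{proposition}\label{law}
If $X$ solves \eqref{SDE}, then $X_1\sim\Gamma_p(\alpha/2,x_0;2I)$.
\end{proposition}

\begin{proof}
Fix $u\in\cone$ and set $\psi(s)=u(I+2su)^{-1}$ and $\phi(s)=\frac\alpha2\log\det(I+2su)$. Then $\psi'=-2\psi^2$ and $\phi'=\alpha\tr\psi$. For $0\le t\le1$ let
\[
Z_t=\exp\bigl(-\phi(1-t)-\tr(\psi(1-t)X_t)\bigr).
\]
By \eqref{lin} with $a=X_t$ and $v=\psi(1-t)$,
\[
d\log Z_t=-dN_t-2\tr(X_tv^2)\,dt=-dN_t-\tfrac12\,d\langle N\rangle_t .
\]
Thus $Z$ is a local martingale. Since $0<Z\le1$, it follows that $\ex Z_1=Z_0$, which is \eqref{LT}.
\end{proof}

\subsection{Construction of solutions}

The next two propositions together give \ref{b}$\Rightarrow$\ref{a}. The first is the classical construction by squares, cf.\ \cite{Bru}.

\begin{proposition}\label{squares}
If $\alpha\in\{0,1,\dots,p\}$ and $\rank(x_0)\le\alpha$, then \eqref{SDE} has a global weak solution with $\rank(X_t)\le\alpha$ for all $t$.
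\end{proposition}

\begin{proof}
Let $P$ be an orthogonal projection of rank $\alpha$ whose range contains that of $x_0$, and let $B$ be a $p\times p$ Brownian matrix. Put $Y_t=\sqrt{x_0}+PB_t$ and $X_t=Y_t^\top Y_t$. Since $PY=Y$ and $\tr P=\alpha$, one has $\rank(X_t)\le\alpha$ and
\[
dX=Y^\top dB+dB^\top Y+\alpha I\,dt .
\]
Write $Y_t=O_t\sqrt{X_t}$, where $O_t$ is orthogonal and a Borel function of $Y_t$.\footnote{The equation determines $O_t$ on $(\ker Y_t)^\perp$. On $\ker Y_t$, let $O_t$ map the Gram--Schmidt basis of $\ker Y_t$ to that of $\ker Y_t^\top$, both being formed from the projections of the coordinate vectors.} By L\'evy's characterization, $W=\int O^\top dB$ is a Brownian matrix, and $Y^\top dB=\sqrt X\,dW$.
\end{proof}

The second is a variant of McKean's argument. In \cite{Bru,MPS} that argument is applied to $\log\det X$ to show that the boundary of the cone is not reached when $\alpha\ge p+1$. Truncating the coefficient and shifting the determinant makes it work down to $\alpha=p-1$.

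\begin{proposition}\label{large}
If $\alpha\ge p-1$, then \eqref{SDE} has a global weak solution for every $x_0\in\cone$.
\end{proposition}

\begin{proof}
By Skorokhod's theorem, a stochastic differential equation in a Euclidean space whose coefficients are continuous and of at most linear growth has a global weak solution from every initial point \cite[Chapter IV, Theorems 2.3 and 2.4]{IW}. Hence there is a process $X$ in $\mathcal S_p$ with
\[
dX=\sqrt{X^+}\,dW+dW^\top\sqrt{X^+}+\alpha I\,dt,\qquad X_0=x_0 .
\]
It suffices to show that $X$ stays in $\cone$, for then $X^+=X$.

Fix $\eps>0$ and let $\tau$ be the first time at which $\det(X_t+\eps I)=0$. Before $\tau$, the matrix $R=(X+\eps I)^{-1}$ is positive definite. It\^o's formula, together with \eqref{cov} and \eqref{lin}, gives
\[
d\log\det(X+\eps I)=\tr(R\,dX)-\tfrac12\tr(R\,dX\,R\,dX)=dN+b\,dt,
\]
where $d\langle N\rangle=4\tr(X^+R^2)\,dt$ and
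\[
b=\alpha\tr(R)-\tr(X^+R^2)-\tr(X^+R)\tr(R).
\]
Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $X$, and put $r_i=(\lambda_i+\eps)^{-1}>0$ and $\theta_i=\lambda_i^+r_i\in[0,1)$. Then
\[
\frac{d\langle N\rangle}{dt}=4\sum_i r_i\theta_i,\qquad
b=\sum_i r_i\Bigl(\alpha-\theta_i-\sum_j\theta_j\Bigr).
\]
If $\lambda_i\le0$, then $\theta_i=0$ and $\sum_j\theta_j\le p-1\le\alpha$, so the $i$-th term of $b$ is non-negative. If $\lambda_i>0$, then $r_i<1/\eps$, and the bracket is at least $\alpha-p-1\ge-2$. Therefore
\[
\frac{d\langle N\rangle}{dt}\le\frac{4p}{\eps},\qquad b\ge-\frac{2p}{\eps}.
\]
On $\{\tau<\infty\}$ the first bound shows that $N_t$ has a finite limit as $t\uparrow\tau$. By the second, $\log\det(X_t+\eps I)$ then stays bounded below, whereas it must tend to $-\infty$. Thus $\tau=\infty$ almost surely, that is, $X_t+\eps I\in\mathcal S_p^+$ for all $t$. Now let $\eps\downarrow0$ along a sequence.
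\end{proof}

\section{The NCGS Conjecture and the Expected Determinant}\label{sec3}

In this section the restrictions on the parameters are derived from the inequality $\ex\det X\ge0$, applied to a suitable corner of a Wishart matrix.

\subsection{Two transformations and one moment}

The following facts are well known; cf.\ \cite[Lemma 3.5]{GMM} and \cite[Proposition 1]{LM}.

\begin{lemma}\label{transf}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{t1} If $X\sim\Gamma_p(\beta,\omega;\Sigma)$ and $q$ is an $n\times p$ matrix of rank $n$, then $qXq^\top\sim\Gamma_n(\beta,q\omega q^\top;q\Sigma q^\top)$.
\item\label{t2} If $\Gamma_p(\beta,\omega;2I)$ exists, then so does $\Gamma_p(\beta,\eps\omega;2I)$ for $0<\eps\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{t1}, evaluate \eqref{LT} at $q^\top uq$ and use
\[
\det(I+\Sigma q^\top uq)=\det(I+q\Sigma q^\top u),\qquad
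q(I+\Sigma q^\top uq)^{-1}=(I+q\Sigma q^\top u)^{-1}q .
\]
For \ref{t2}, let $X\sim\Gamma_p(\beta,\omega;2I)$ and write its Laplace transform as
\[
L_\omega(u)=e^{-\frac12\tr\omega}\,\det(I+2u)^{-\beta}\,e^{\frac12\tr((I+2u)^{-1}\omega)} .
\]
Put $s=(1-\eps)/(2\eps)\ge0$. Replacing $u$ by $u/\eps+sI$ divides $I+2u$ by $\eps$, so $L_\omega(u/\eps+sI)=C\,L_{\eps\omega}(u)$ with $C=L_\omega(sI)$. Hence $X/\eps$ has Laplace transform $L_{\eps\omega}$ under the probability $C^{-1}e^{-s\tr X}\,d\mathbb P$.
\end{proof}

For $x\in\R^n$, let $e_j(x)$ be the $j$-th elementary symmetric polynomial in $x_1,\dots,x_n$, with $e_0=1$. Empty products equal $1$.

\begin{proposition}\label{moment}
If $X\sim\Gamma_n(\alpha/2,\diag(x);2I)$, then
\begin{equation}\label{det}
\ex\det X=\sum_{j=0}^n e_j(x)\prod_{i=j}^{n-1}(\alpha-i).
\end{equation}
\end{proposition}

The formula itself is not new. For Gaussian samples it goes back to \cite{dW,Saw,SK}, and versions of it appear in \cite{GMM,M19}. For $x=0$ it amounts to the Cayley identity for symmetric matrices, see \cite{CSS}. The proof below uses the familiar device of identifying a polynomial by its forced zeros, and evaluates no moment of a non-singular matrix.

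\begin{proof}
\emph{The expectation is a polynomial.} Let $D=\det(-\partial)$, where $\partial_{ij}=\frac12(1+\delta_{ij})\,\partial/\partial u_{ij}$ acts on functions of $u\in\mathcal S_n$. Thus $De^{-\tr(u\xi)}=\det(\xi)\,e^{-\tr(u\xi)}$ for $\xi\in\mathcal S_n$. For arbitrary $(\alpha,x)\in\R\times\R^n$ define
\[
h(u)=\frac\alpha2\log\det(I+2u)+\tr\bigl(u(I+2u)^{-1}\diag(x)\bigr),\qquad
Q(\alpha,x)=(De^{-h})(0).
\]
Whenever $X$ as in the statement exists, differentiation under the expectation gives $\ex[\det(X)e^{-s\tr X}]=(De^{-h})(sI)$ for $s>0$. Letting $s\downarrow0$, monotone convergence yields $\ex\det X=Q(\alpha,x)$.

The function $h$ is linear in $(\alpha,x)$, with $h(0)=0$ and $\partial h(0)=\alpha I+\diag(x)$. An $n$-th order derivative of $e^{-h}$ at $0$ is a sum of products of at most $n$ derivatives of $h$, and the product with $n$ factors contains only first derivatives. Hence $Q$ is a polynomial of total degree $n$ in $(\alpha,x)$, and its part of degree $n$ is
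\[
\det(\alpha I+\diag(x))=\sum_{j=0}^n e_j(x)\,\alpha^{n-j}.
\]
The right side of \eqref{det} has the same leading part. The difference $\Delta(\alpha,x)$ between $Q$ and that side therefore has total degree at most $n-1$.

\emph{Its zeros.} Let $k\in\{0,\dots,n-1\}$, and let $x\in[0,\infty)^n$ have at most $k$ non-zero entries. By Propositions \ref{law} and \ref{squares} in dimension $n$, there is an almost surely singular matrix with law $\Gamma_n(k/2,\diag(x);2I)$. Hence $Q(k,x)=0$. The right side of \eqref{det} also vanishes at $\alpha=k$, because $e_j(x)=0$ for $j>k$, while for $j\le k$ the product contains the factor $\alpha-k$. Thus $\Delta(k,x)=0$.

\emph{Counting.} Consider a monomial in $x$ that involves exactly $l$ of the variables, and let $c(\alpha)$ be its coefficient in $\Delta$. By the degree bound, $c=0$ if $l=n$, and $\deg c\le n-1-l$ otherwise. For each $k=l,\dots,n-1$, the polynomial $\Delta(k,\cdot)$ vanishes when these $l$ variables are non-negative and the others are zero, so $c(k)=0$. These $n-l$ zeros force $c=0$. Hence $\Delta=0$.
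\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implications \ref{b}$\Rightarrow$\ref{a}$\Rightarrow$\ref{c} were shown in Section \ref{sec2}.

\medskip
Proof of \ref{c}$\Rightarrow$\ref{b}: Suppose that $\Gamma_p(\alpha/2,x_0;\Sigma)$ exists and that $\alpha<p-1$. Put $m=\lfloor\alpha\rfloor$ and $n=m+2\le p$. Choose an invertible matrix $g$ with
\[
g\Sigma g^\top=2I,\qquad gx_0g^\top=\diag(y_1,\dots,y_p),\qquad y_1\ge\dots\ge y_p\ge0,
\]
and let $y=(y_1,\dots,y_n)$. Apply Lemma \ref{transf}\,\ref{t1} with the first $n$ rows of $g$, and then Lemma \ref{transf}\,\ref{t2}. This shows that $\Gamma_n(\alpha/2,\eps\diag(y);2I)$ exists for $0<\eps\le1$. Determinants are non-negative on the cone, so by Proposition \ref{moment}
\begin{equation}\label{ineq}
\sum_{j=0}^{m+2}\eps^j e_j(y)\prod_{i=j}^{m+1}(\alpha-i)\ \ge\ 0,\qquad 0<\eps\le1 .
\end{equation}
Letting $\eps\downarrow0$ gives $\alpha(\alpha-1)\cdots(\alpha-m)(\alpha-m-1)\ge0$. If $\alpha>m$, the last factor would be negative and all the others positive. Hence $\alpha=m$. The terms with $j\le m$ now vanish, and \eqref{ineq} reads
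\[
e_{m+1}(y)\le\eps\,e_{m+2}(y),\qquad 0<\eps\le1 .
\]
Thus $y_1\cdots y_{m+1}\le e_{m+1}(y)=0$. It follows that $y_{m+1}=0$, that is, $\rank(x_0)\le m=\alpha$.

\medskip
Finally, assume \ref{b} and write a given $\Sigma\in\mathcal S_p^+$ as $2qq^\top$ with $q$ invertible. The matrix $\omega=q^{-1}x_0(q^{-1})^\top$ has the same rank as $x_0$, so $\Gamma_p(\alpha/2,\omega;2I)$ exists by Section \ref{sec2}. Lemma \ref{transf}\,\ref{t1} turns it into $\Gamma_p(\alpha/2,x_0;\Sigma)$. \qed

\end{document}
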